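\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{setup}[lemma]{Setup}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sal}{\widetilde{\mathbb{S}}}
\newcommand{\sv}[1]{\|#1\|}
\newcommand{\isv}[1]{\|#1\|_{\Z}}
\newcommand{\stisv}[1]{\|#1\|_{\Z}^{\infty}}
\newcommand{\ifsv}[1]{\|#1\|_{\mathrm{fol}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title[Integral approximation for special manifolds]{Integral approximation of vanishing simplicial volume for special manifolds}
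\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed aspherical manifolds with virtually compact special fundamental group. We prove that vanishing of the simplicial volume implies vanishing of the stable integral simplicial volume if the dimension is at most~$6$, and in every dimension if the group contains no~$\Z^6$. In general, only odd primes up to half the maximal rank of an abelian subgroup can obstruct this implication. Denominators are removed by applying the Farrell--Jones conjecture to a non-positively curved Dehn filling.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented closed connected manifold of dimension $n\geq1$. Its \emph{simplicial volume}~$\sv M$ is the infimum of the $\ell^1$-norms of its real fundamental cycles~\cite{Gromov}. For an integral homology class~$\alpha$, let $\isv\alpha$ be the least $\ell^1$-norm of an integral cycle representing~$\alpha$. For $k\in\N_{\geq1}$, we put
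\[
 \stisv{k\cdot M}:=\inf\Bigl\{\frac{\isv{k\cdot[W]}}{d}\Bigm| W\to M\text{ is a connected $d$-sheeted covering}\Bigr\}.
\]
The case $k=1$ is the \emph{stable integral simplicial volume}~$\stisv M$. The integral foliated simplicial volume, denoted here by~$\ifsv M$, lies in between~\cite{LP}:
\begin{equation}\label{eq:sandwich}
 \sv M\leq\ifsv M\leq\stisv M .
\end{equation}

\subsection{The approximation problem in the vanishing case}

Fauser, L\"oh, Moraschini and Quintanilha proved that $\sv M=\stisv M$ for all closed aspherical $3$-manifolds~\cite{FLMQ}. From dimension~$4$ on, this equality fails for hyperbolic manifolds~\cite{FFM}. For the applications, however, the vanishing case is the one that matters: if $\stisv M=0$, then the $L^2$-Betti numbers, the mod~$p$ homology growth and the torsion homology growth of~$M$ vanish~\cite[Theorem~1.6]{FLPS}. Motivated by Gromov's problem on simplicial volume and the Euler characteristic (see the survey~\cite{LMR}), Frigerio, L\"oh, Pagliantini and Sauer asked whether
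\begin{equation}\label{eq:question}
 \sv M=0\quad\Longrightarrow\quad\stisv M=0
\end{equation}
holds for all aspherical~$M$ with residually finite fundamental group~\cite[Question~1.12]{FLPS}.

Implication~\eqref{eq:question} is known for aspherical manifolds with amenable fundamental group~\cite{FLPS}, with a smooth circle action~\cite{Fauser}, with a graph manifold structure~\cite{FFL}, or with an amenable cover of small multiplicity~\cite{LMS}. In each of these results, a reason for the vanishing is part of the hypothesis. In dimension~$3$, geometrisation supplies such a reason. In higher dimensions, it has to be extracted from the equation $\sv M=0$ itself. Moreover, this equation only concerns real cycles, and so it does not see torsion.

\subsection{Main approximation results}

A group is \emph{virtually compact special} if it has a finite index subgroup that is the fundamental group of a compact special cube complex~\cite{HW}. Such groups are residually finite. Examples of manifolds with such fundamental groups are the Davis manifolds of right-angled Coxeter groups, whose simplicial volume was studied by Milizia~\cite{Milizia}.

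\begin{introthm}[integral approximation in the vanishing case]\label{thm:main}
Let $M$ be an oriented closed connected aspherical manifold of positive dimension with virtually compact special fundamental group. Suppose that $\dim M\leq6$ or that $\pi_1(M)$ has no subgroup isomorphic to~$\Z^6$. Then
\[
 \sv M=0\quad\Longleftrightarrow\quad\ifsv M=0\quad\Longleftrightarrow\quad\stisv M=0 .
\]
\end{introthm}

We deduce this from the following result, which has no restriction on the dimension or on the abelian subgroups.

\begin{introthm}[control of denominators]\label{thm:general}
Let $M$ be an oriented closed connected aspherical manifold of positive dimension with virtually compact special fundamental group, and let $r$ be the maximal rank of a free abelian subgroup of~$\pi_1(M)$. If $\sv M=0$, then there is an odd number~$k$, all of whose prime factors are at most~$r/2$, such that
\[
 \stisv{k\cdot M}=0 .
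\]
\end{introthm}

A descending chain of finite index subgroups is \emph{cofinal} if every finite index subgroup contains one of its terms.

\begin{introcor}[homology growth]\label{cor:growth}
Let $M$ and $r$ be as in Theorem~\ref{thm:general} with $\sv M=0$, and let $M_i\to M$ be the coverings, of degree~$d_i$, associated with a cofinal chain. Let $j\in\N$.
\begin{enumerate}
\item For $p=2$ and for all primes $p>r/2$, we have
\[\lim_{i\to\infty}\frac{\dim_{\F_p}H_j(M_i;\F_p)}{d_i}=0.\]
\item If $\dim M\leq 6$ or $r\leq5$, then this holds for all primes, and
\[\lim_{i\to\infty}\frac{\log|\tors H_j(M_i;\Z)|}{d_i}=0 .\]
\end{enumerate}
\end{introcor}

Such statements are not formal consequences of their rational analogues: mod~$p$ homology growth of aspherical manifolds does depend on~$p$, already for right-angled Coxeter groups~\cite{AOS}.

These results fall short of~\eqref{eq:question} for all special manifolds. We do not know whether one can always take $k=1$. The first undecided case is the prime~$3$ for $r=6$, where a Steenrod operation enters the proof (Section~\ref{sec:signature}).

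\subsection{Strategy of proof of Theorem~\ref{thm:general}}

Let $\Gamma=\pi_1(M)$ and $\sv M=0$. The proof has three steps.

First, we find finitely many non-trivial elements $g\in\Gamma$ such that $M$ is acyclic for every real local system on which the operators $g-1$ are invertible (Proposition~\ref{prop:acyclic}). This step uses real coefficients throughout. It is modelled on Mineyev's bicombings of bounded area~\cite{Mineyev} and on the use of projections in bounded cohomology by Frigerio, Pozzetti and Sisto~\cite{FPS}.

Second, we kill powers of these elements in a finite covering~$M'$. Their centralisers are large, so the usual Dehn filling theorems for relatively hyperbolic groups do not apply. In the spirit of Wise's cubical small cancellation theory~\cite{Wise}, we construct a compact non-positively curved filling~$Q$ directly. Integral classes that die in~$Q$ are represented by sublinearly many simplices in suitable finite coverings (Proposition~\ref{prop:filling}).

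Third, we show that a controlled multiple of~$[M']$ dies in~$Q$. Following an idea of Lusztig~\cite{Lusztig}, we twist the signature of~$M'$ by a flat line bundle. By the first step, the twisted chain complex over $\C[\pi_1(Q)]$ is contractible. The Farrell--Jones conjecture, proved for CAT(0) groups by Bartels and L\"uck~\cite{BL}, then shows that an $L$-theoretic orientation of~$M'$ dies in~$Q$. This is an \emph{integral} statement. The Atiyah--Hirzebruch spectral sequence converts it into a statement on singular homology.

\subsection*{Overview of this article}

Section~\ref{sec:special} collects facts on special groups. The three steps are carried out in Sections~\ref{sec:acyclic}, \ref{sec:filling} and~\ref{sec:signature}. They are combined in Section~\ref{sec:proofs}.

\section{Special groups}\label{sec:special}

Let $A$ be a right-angled Artin group with finite standard generating set~$S$. Let $\Sal$ be the universal covering of its Salvetti complex, with vertex set~$A$. For $J\subset S$, we write $A_J$ for the subgroup generated by~$J$, and $\rho_J\colon A\to A_J$ for the retraction that kills $S\setminus J$. The cosets $aA_J$ are called \emph{standard}; they span convex subcomplexes.

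Let $J^\perp$ be the set of generators outside~$J$ that commute with all elements of~$J$. Two sets $I,J$ are \emph{orthogonal} if $I\subset J^\perp$. A non-empty set is \emph{irreducible} if it is not a union of two non-empty orthogonal sets.

Walls (hyperplanes) of~$\Sal$ are labelled by~$S$, and crossing walls have distinct commuting labels. The two \emph{sides} of the carrier of a wall with label~$t$ are cosets of~$A_{\{t\}^\perp}$. The distance between two walls is the distance between their carriers. We use the following standard facts; for background, see~\cite{Roller,HW,Fioravanti}.

\begin{itemize}
\item[(F1)] If $Y,Y'$ are convex subcomplexes, then the gate projection of~$Y'$ to~$Y$ is crossed exactly by the walls that cross both. If $Y,Y'$ are standard cosets, then so is this projection. Standard cosets crossed by the same walls as~$A_J$ have the form $aA_J$ with $a\in A_{J^\perp}$.
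\item[(F2)] Finitely many pairwise intersecting convex subcomplexes have a common vertex (Helly property). Cubical neighbourhoods of convex subcomplexes are convex.
\item[(F3)] Roots in~$A$ are unique. Let $\delta$ be cyclically reduced, not a proper power, and with irreducible support~$J$. Then the normaliser of~$\langle\delta\rangle$ is $\langle\delta\rangle\times A_{J^\perp}$~\cite{Servatius}. The convex hull of $\langle\delta\rangle\subset A_J$ is $\delta$-cocompact, and each of its walls separates its two ends.
\item[(F4)] Each non-trivial element of~$A$ has a power with infinite order in the abelianisation of some finite index subgroup. This holds because $A$ is virtually RFRS~\cite{Agol}.
\end{itemize}

\begin{defn}[split subgroup]
A normal subgroup $K$ of finite index in~$A$ is \emph{split} if $\rho_J(K)\subset K$ for all $J\subset S$.
\end{defn}

Every normal subgroup~$N$ of finite index contains a split one, namely $\bigcap_J\rho_J^{-1}(N)$. Let $K$ be split, let $G:=A/K$, and let $G_J$ be the image of~$A_J$. Then $G_{I\cup J}=G_I\times G_J$ whenever $I$ and~$J$ are orthogonal.

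By the work of Haglund and Wise~\cite{HW}, a manifold as in Theorem~\ref{thm:general} has a finite covering of the following kind.

\begin{setup}\label{setup}
Let $M$ be an oriented closed connected aspherical manifold of dimension $n\geq1$ with $\sv M=0$. Its fundamental group~$\Gamma$ is a subgroup of~$A$, acts cocompactly on a convex subcomplex $X\subset\Sal$, and is a retract of a finite index subgroup of~$A$. Let $r$ be the maximal rank of a free abelian subgroup of~$\Gamma$.
\end{setup}

\section{From simplicial volume to twisted acyclicity}\label{sec:acyclic}

\begin{prop}[twisted acyclicity]\label{prop:acyclic}
In Setup~\ref{setup}, there is a finite set $\mathcal C\subset\Gamma\setminus\{1\}$ with the following property: If $V$ is an $\R\Gamma$-module on which $g-1$ is invertible for all $g\in\mathcal C$, then $H_*(M;V)=0$.
\end{prop}

In this section, chain complexes have real coefficients and come with a basis. A graded map is \emph{bounded} if it has finite operator norm in each degree with respect to the $\ell^1$-norms. Let $C_J$ be the complex spanned by all tuples in~$A_J$. It is a free resolution of~$\R$ over~$\R A_J$, and coning gives a bounded contraction of the augmented complex. Let $C_{<J}\subset C_J$ be spanned by the tuples that lie in a coset of some $A_I$ with $I\subsetneq J$.

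\subsection{A finite complex that detects the seminorm}

Let $K$ be split and $G:=A/K$. For each irreducible~$J$, we choose finitely many words in~$J^{\pm1}$ that generate $K\cap A_J$. Each of these words is regarded as a $2$-disc with label~$J$. Each $s\in S$ is regarded as an interval with label~$\{s\}$.

We define a finite complex~$Z$ with vertex set~$G$. It has one cell for each $g\in G$ and each set of such discs and intervals with pairwise orthogonal labels; this cell is their product. The two ends of an interval factor~$s$ are attached at $g$ and~$gs$. The boundary of a disc factor runs along the edge path spelled by its word, starting at~$g$. In both cases, the other factors are kept.

The cells without disc factors form $K\backslash\Sal$. Let $Z_J$ consist of the cells with $g\in G_J$ and with labels contained in~$J$. Then $Z_{I\cup J}=Z_I\times Z_J$ for orthogonal $I,J$, and every $Z_J$ is simply connected. We write $D_J$ for the cellular chain complex of~$Z_J$, on which $A_J$ acts through~$G_J$.

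\begin{prop}\label{prop:detect}
Every class in $H_*(K;\R)=H_*(K\backslash\Sal;\R)$ with zero $\ell^1$-seminorm vanishes in $H_*(Z;\R)$.
\end{prop}

\subsection{A bounded retraction}

Let $J$ be irreducible. A subset of~$A_J$ is \emph{small} if it is a coset of some $A_I$ with $I\subsetneq J$ or the vertex set of an edge. Let $E\subset C_J$ be spanned by the tuples that lie in a small set. (Thus $E=C_{<J}$ unless $|J|=1$.)

\begin{lemma}\label{lem:retract}
There is an $A_J$-equivariant chain retraction $\varrho\colon C_J\to E$ that is bounded in every degree other than~$1$.
\end{lemma}

\begin{proof}
\emph{Step 1: fillings.} We claim that an integral cycle in~$E$ of degree $q\geq1$ has an integral filling in~$E$ whose norm is bounded in terms of $q$ and the norm of the cycle.

The vertices of the cycle generate a median subalgebra $F\subset A_J$ of bounded cardinality. It is the vertex set of a finite CAT(0) cube complex~$\square F$. Small sets meet~$F$ in convex subsets. By the nerve theorem, the subcomplex of~$E$ on the vertices~$F$ has the homology of the union $Y\subset\square F$ of the corresponding convex subcomplexes.

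Consider a cube of~$\square F$ of dimension at least~$2$. The walls of~$\Sal$ that separate its vertices fall into at least two mutually crossing families. Their labels therefore form a reducible set, and so the cube lies in a small set. Hence, $Y$ arises from~$\square F$ by removing open edges that lie in no square, and $H_q(Y;\Z)=0$. Only finitely many isomorphism types of complexes occur, which gives a uniform bound.

\emph{Step 2: marked walls.} Fix $v\in J$. For $x,y\in A_J$, let $H_1,\dots,H_m$ be the walls with label~$v$ that separate $x$ from~$y$, in their natural order. An interval $[i,j]\subset\{1,\dots,m\}$ is \emph{short} if $i=j$ or if $H_i$ and $H_j$ cross a common coset of $A_{J\setminus\{t\}}$ for some $t\neq v$. Subintervals of short intervals are short. If a wall crosses $H_i$ and~$H_j$, then $[i,j]$ is short, as one sees by looking at a side of this wall. An index is \emph{marked} if it is an endpoint of a maximal short interval.

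Each index~$i$ lies in at most $2|J|$ maximal short intervals. Indeed, the projections of the sides of $H_i,H_{i+1},\dots$ to a side of~$H_i$ are nested standard cosets, so at most $|J|$ of them are distinct. By~(F1), for walls crossing~$H_i$, the last index crossed takes at most $|J|$ values. Now let $Y_1,Y_2$ be cosets of $A_{J\setminus\{t\}}$ crossed by~$H_i$, with last indices $j_1<j_2$. There is a wall with label~$t$ that separates them and has a side in~$Y_1$. It crosses~$H_i$, and its last index is~$j_1$. So each $t\neq v$ contributes at most one further right endpoint, and the interval $[i,i]$ contributes one more.

It follows that a short interval contains at most $8|J|$ marked indices. Moreover, consecutive marked indices are adjacent or lie in a short interval.

\emph{Step 3: a bicombing.} Choose equivariantly, for all $x,y\in A_J$, a shortest edge path $\lambda(x,y)\in E_1$ from $x$ to~$y$, with $\lambda(y,x)=-\lambda(x,y)$. Let $H_i^-$ be the side of~$H_i$ at which its edges start. Let $p_i$ be the gate in~$H_i^-$ of that one of $x,y$ which lies in the same half-space as~$H_i^-$. If $i_1<\dots<i_l$ are the marked indices, we put
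\[
 \mu(x,y):=\lambda(x,p_{i_1})+\lambda(p_{i_1},p_{i_2})+\dots+\lambda(p_{i_l},y),
\]
and $\mu(x,y):=\lambda(x,y)$ if $m=0$. Then $\mu$ is equivariant and antisymmetric. Each summand has norm at most~$5$: two points of a carrier are joined by two edges of~$E$, and consecutive marked carriers meet a common small set. Moreover, $\mu$ is bounded on the pairs in~$E$, since then $m=0$ or $[1,m]$ is short.

We show that $\mu(x,y)+\mu(y,z)+\mu(z,x)$ is uniformly bounded. The three sequences of walls form a tripod in the tree dual to the label~$v$. Let $H_1,\dots,H_b$ be the leg at~$x$, and let $a$ be minimal such that $[a,b]$ is short. For $i<a$, all short intervals containing~$i$ end before~$b$. So $i$ is marked for $(x,y)$ if and only if it is marked for~$(x,z)$. The points~$p_i$ agree as well, because a wall separating the gates of $y$ and~$z$ would cross both $H_i$ and~$H_b$. The corresponding summands cancel. Only the boundedly many marked indices in $[a,b]$ remain, and the same holds for the other two legs.

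\emph{Step 4.} Let $\varrho$ be the identity on~$E$, and let $\varrho(x,y):=\mu(x,y)$ on all other pairs. By Step~3, $\varrho\circ\partial$ is bounded on triples. Step~1, applied to orbit representatives, extends $\varrho$ inductively to all higher degrees.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $J$ be irreducible and let $g\colon C_J\to D_J$ be an equivariant chain map that is bounded on~$C_{<J}$. Then there is an equivariant map~$h$ of degree~$1$ that vanishes on~$C_{<J}$ and makes $g-\partial h-h\partial$ bounded.
\end{lemma}

\begin{proof}
The map $g$ is bounded on~$E$, which has only finitely many additional orbits in each degree. As $C_J$ is a free resolution, $\varrho$ is equivariantly homotopic to the identity relative to~$E$. We may thus replace $g$ by~$g\varrho$, which is bounded outside degree~$1$.

Since $G_J$ is finite and $H_1(D_J)=0$, there is an equivariant linear map $u\colon (D_J)_1\to(D_J)_2$ such that $\partial u$ is a projection onto the $1$-cycles. Put $h:=ug\varrho$ on the pairs outside~$E$, and $h:=0$ on all other tuples. For a pair~$e$ outside~$E$, the chain $(1-\partial u)g\varrho(e)$ depends only on its boundary, and so is bounded. On triples, $h\partial$ differs from $u\partial g\varrho$ by a bounded map, and so is bounded too.
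\end{proof}

\subsection{Proof of Proposition~\ref{prop:detect}}

To apply Lemma~\ref{lem:extend} inductively, we first replace $C_S$ by a complex that is strictly compatible with products.

\emph{Step 1: a multiplicative resolution.} For irreducible~$I$, let $B_I$ be the set of tuples $(1,a_1,\dots,a_q)$ in~$A_I$ that do not lie in~$C_{<I}$, graded by~$q$. Let $P_J$ be the free $\R A_J$-module on the graded commutative monomials $x_1\cdots x_m$, where $m\geq0$, $x_i\in B_{I_i}$, and the sets $I_i\subset J$ are pairwise orthogonal. Thus
\begin{equation}\label{eq:tensor}
 P_{I\cup J}=P_I\otimes P_J\qquad\text{for orthogonal $I,J$.}
\end{equation}
Let $P_{<J}$ be the sum of the translates of the $P_I$ with $I\subsetneq J$.

By induction on~$J$, we construct a bounded differential on~$P_J$, compatible with inclusions and with~\eqref{eq:tensor}, and a bounded equivariant chain map $\varphi\colon C_J\to P_J$, compatible with inclusions and augmentations. We show at the same time that the augmented complex~$P_J$ has a bounded contraction. For $J=\emptyset$, we take the augmentation.

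If $J$ is reducible, then~\eqref{eq:tensor} gives the differential and a bounded contraction. We use this contraction to extend~$\varphi$ from~$C_{<J}$ to~$C_J$, degree by degree on orbit representatives.

If $J$ is irreducible, we put $\varphi(x):=x$ and $\partial x:=\varphi(\partial x)$ for $x\in B_J$. Then $\varphi$ induces an isometric isomorphism $C_J/C_{<J}\cong P_J/P_{<J}$. Every basis element of $C_{<J}$ or~$P_{<J}$ is carried by a smallest coset~$aA_I$, and both $aC_I$ and~$aP_I$ have bounded contractions. The acyclic carrier argument therefore shows that $C_{<J}\to P_{<J}$ is a chain homotopy equivalence with bounded inverse and bounded homotopies. Hence, the same is true of $C_J\to P_J$. This gives the bounded contraction of~$P_J$.

\emph{Step 2: a multiplicative homotopy.} We call a family of equivariant chain maps on the~$P_J$ \emph{multiplicative} if it is compatible with inclusions and with the tensor decompositions. Such a family can be constructed by induction on irreducible sets~$J$: it is already determined on~$P_{<J}$, and only the generators~$B_J$ remain. The cellular chain complex of the subcomplex of~$\Sal$ spanned by~$A_J$ is acyclic. So there is a multiplicative family from the~$P_J$ to these complexes that is the identity on vertices. Let $f\colon P_J\to D_J$ be its composition with the projection to $K\backslash\Sal\subset Z$.

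As in Sullivan's homotopy theory, let $\Omega:=\R[t,dt]$ be the algebra of polynomial forms, with $dt$ in degree~$-1$. We construct a multiplicative family $\Phi\colon P_J\to D_J\otimes\Omega$ such that $\Phi|_{t=0}=f$ and such that $g:=\Phi|_{t=1}$ is bounded.

Let $J$ be irreducible. On~$P_{<J}$, the map~$g$ is given by products of at most $|S|$ bounded maps, and so is bounded. Evaluation at~$0$ is surjective with acyclic kernel. Hence, $\Phi$ extends to~$P_J$ with $\Phi|_{t=0}=f$. Apply Lemma~\ref{lem:extend} to~$g\varphi$. The resulting map~$h$ is defined on $C_J/C_{<J}=P_J/P_{<J}$. Replacing $\Phi$ by $\Phi-\partial(th)-(th)\partial$ makes $g$ bounded on~$P_J$, and changes nothing on~$P_{<J}$ or at $t=0$.

\emph{Step 3.} Integration over~$t$ shows that $f\varphi$ and~$g\varphi$ are equivariantly homotopic. On $K$-coinvariants, $f\varphi$ induces the map $H_*(K;\R)\to H_*(Z;\R)$. This map is therefore bounded for the $\ell^1$-seminorms. As $D_S$ is finite-dimensional, the seminorm on the target is a norm. \qed

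\subsection{Proof of Proposition~\ref{prop:acyclic}}

Choose a split subgroup~$K$ on which the retraction to~$\Gamma$ is defined, and let $\kappa\colon K\to\Gamma$ be its restriction. The fundamental class of the covering of~$M$ with group $\Gamma\cap K$ gives a class $\alpha\in H_n(K;\R)$ with zero seminorm. Its image $\kappa_*\alpha$ is a non-zero multiple of~$[M]$. By Proposition~\ref{prop:detect}, $\alpha$ dies in~$Z$.

For each chosen word~$w$, the union of the open cells that have the disc~$w$ as a factor is an open subset of~$Z$. Its components have the form $U_e=\mathring D^2\times Z_e$. The boundary of the disc defines a conjugacy class in~$K$, which depends only on~$e$. We call $e$ \emph{live} if $\kappa$ maps this class to a non-trivial class. Let $\mathcal C$ contain a representative of each of these non-trivial classes. We put
\[
 U:=\bigcup_{e\text{ live}}U_e
 \qquad\text{and}\qquad
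 \Sigma:=\bigcup_{e\text{ live}}\{0\}\times Z_e .
\]
Radial projection in the live discs deformation retracts $Z\setminus\Sigma$ onto the subcomplex $Z\setminus U$. The map $K\backslash\Sal\to M$ given by~$\kappa$ extends over this subcomplex, because $\kappa$ kills the boundaries of its discs and $M$ is aspherical. We obtain a map $\psi\colon Z\setminus\Sigma\to M$. By the Mayer--Vietoris sequence for $Z=(Z\setminus\Sigma)\cup U$, the class~$\alpha$ is the image of some $\beta\in H_n(U\setminus\Sigma;\R)$.

Now let $V$ be as in the statement. Every non-empty intersection of sets $U_e\setminus\Sigma$ with $e$ live has a punctured disc as a direct factor. Its monodromy on~$V$ is conjugate to that of an element $g\in\mathcal C$, and $H^*(\langle g\rangle;V)=0$. The K\"unneth and Mayer--Vietoris arguments give $H^*(U\setminus\Sigma;\psi^*V)=0$. Hence,
\[
 x\cap\kappa_*\alpha=\psi_*(\psi^*x\cap\beta)=0\qquad\text{for all $x\in H^*(M;V)$.}
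\]
Poincar\'e duality shows that $H_*(M;V)=0$. \qed

\section{A non-positively curved Dehn filling}\label{sec:filling}

\begin{prop}[Dehn filling]\label{prop:filling}
In Setup~\ref{setup}, assume that no finite index subgroup of~$\Gamma$ has~$\Z$ as a direct factor. Let $\mathcal C\subset\Gamma\setminus\{1\}$ be finite. For every sufficiently small split subgroup~$K$, let $M'$ be the covering of~$M$ with group $\Gamma':=\Gamma\cap K$. Then there is a map $f\colon M'\to Q$ with the following properties:
\begin{enumerate}
\item The space $Q$ is a finite connected locally CAT(0) polyhedral complex.
\item If an element of~$\Gamma'$ is a power of a $\Gamma$-conjugate of an element of~$\mathcal C$, then it dies in~$\pi_1(Q)$.
\item We have $H_q(Q;\Z)=0$ for all $q\geq n+r$.
\item If $k\cdot f_*[M']=0$ in $H_n(Q;\Z)$, then $\stisv{k\cdot M'}=0$.
\end{enumerate}
\end{prop}

One cannot simply glue in discs, because the axes to be killed overlap in long segments. We first spread each axis out to a high-dimensional flat, in which these segments become cubes. We then fill in the coordinate directions of the flat.

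\subsection{Lines}

From now on, walls are walls of~$X$. Let $g\in\mathcal C$. Take a vertex on a combinatorial axis of~$g$ in~$X$ as base point. Then $g$ is cyclically reduced, and so is a product of powers of elements~$\delta$ as in~(F3) with pairwise orthogonal supports. By convexity, $X$ contains the $\delta$-orbit of the base point. Since $\Gamma\backslash X$ is compact, a power of~$\delta$ lies in~$\Gamma$.

The set of walls that cross the convex hull of this orbit is the \emph{line} of~$\delta$. Let $\mathcal L$ be the set of $\Gamma$-translates of all lines obtained from~$\mathcal C$; from now on, lines are elements of~$\mathcal L$. For $\ell\in\mathcal L$, let $\delta_\ell$ be the corresponding conjugate of~$\delta$, and let $\ell^\perp$ be the set of walls that cross all walls of~$\ell$. We write $\ell\perp\ell'$ if $\ell'\subset\ell^\perp$. Two walls \emph{touch} if they cross or lie on a common line.

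\begin{lemma}[bounded overlaps]\label{lem:overlap}
There is a constant~$b$ with the following property. Let $H,H'\in\ell$ have distance greater than~$b$. Then:
\begin{enumerate}
\item Every wall that crosses $H$ and~$H'$ lies in~$\ell^\perp$.
\item No other line contains $H$ and~$H'$.
\item Every wall that touches $H$ and~$H'$ lies in $\ell\cup\ell^\perp$.
\item If $\ell'\neq\ell$ and $H,H'\in\ell'\cup\ell'^\perp$, then $\ell\perp\ell'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We translate so that $\delta_\ell$ is as in~(F3), with support~$J$. If $b$ is large, then many walls separate $H$ from~$H'$, and every label in~$J$ occurs among them.

\emph{Ad 1.} Such a wall crosses all walls that separate $H$ from~$H'$. By~(F1), its sides project onto all of~$A_J$. So it crosses every wall of~$A_J$.

\emph{Ad 2.} Let $H,H'\in\ell'$. By~(F1), the standard cosets that carry the two hulls are crossed by the same walls. We may thus take both hulls inside~$A_J$. A wall separating them would cross all their common walls, including one with its own label. So the hulls meet, and their intersection is crossed by all common walls. For large~$b$, cocompactness gives two distinct vertices of the intersection that lie in the same $\delta_\ell$-orbit and in the same $\delta_{\ell'}$-orbit. Hence, $\langle\delta_\ell\rangle=\langle\delta_{\ell'}\rangle$ and $\ell=\ell'$.

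\emph{Ad 3.} Let $F\notin\ell\cup\ell^\perp$. By~(1), the projection of the carrier of~$F$ to the hull has uniformly bounded diameter. Suppose that $H\in\ell$ touches~$F$ and is far from this projection. Then $H$ and~$F$ lie on another line~$\ell'$, and many walls of~$\ell$ separate them. These walls lie in~$\ell'$ by convexity, contradicting~(2). Enlarging~$b$ proves the claim.

\emph{Ad 4.} The walls $H,H'$ do not cross, and they do not both lie in~$\ell'$. So both lie in~$\ell'^\perp$, and (1) applies to every wall of~$\ell'$.
\end{proof}

The proof also shows that $\ell$ determines~$\langle\delta_\ell\rangle$. So in the above position, the stabiliser of~$\ell$ in~$A$ is $\langle\delta_\ell\rangle\times A_{J^\perp}$. The first factor preserves each wall of~$\ell^\perp$, and the second preserves each wall of~$\ell$. Let $X_\ell$ be the intersection of~$X$ with the product of the hull and~$A_{J^\perp}$. It is a convex subcomplex whose walls are exactly $\ell\cup\ell^\perp$. The family $(X_\ell)_{\ell\in\mathcal L}$ is locally finite, since the stabiliser of~$\ell$ acts cocompactly on that product.

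\subsection{Spreading lines out to flats}

Choose a power $\theta_\ell:=\delta_\ell^m\in\Gamma$, with $m$ independent of~$\ell$, such that distinct walls in a $\theta_\ell$-orbit of~$\ell$ have distance greater than~$b$. Let $N_\ell$ be the number of these orbits.

We weaken the inclusion order on the half-spaces of~$X$. We discard a strict inclusion whenever the two walls lie on a common line~$\ell$ but in different $\theta_\ell$-orbits. The remaining relation~$\prec$ is transitive. Indeed, let $h\prec h'\prec h''$, where the walls of $h$ and~$h''$ lie in~$\ell$. The wall of~$h'$ separates them, and so lies in~$\ell$; hence, all three lie in one $\theta_\ell$-orbit. Two walls are \emph{transverse} if none of their half-spaces are related by~$\prec$. Transverse walls touch. By Lemma~\ref{lem:overlap}(2), walls in the same $\theta_\ell$-orbit of~$\ell$ stay nested.

Let $\widehat X$ be the CAT(0) cube complex dual to this order~\cite{Sageev,Roller}, that is, the component that contains the vertices of~$X$. It has the same walls as~$X$, and they cross in~$\widehat X$ exactly if they are transverse. The vertices of~$X$ keep their mutual distances. An element of~$\Gamma$ that preserves a cube of~$\widehat X$ thus has bounded orbits in~$X$. So $\Gamma$ acts freely on~$\widehat X$.

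In~$\widehat X$, a line~$\ell$ consists of $N_\ell$ mutually transverse chains of walls. It defines a projection
\[
 \pr_\ell\colon\widehat X\to\E_\ell:=\R^{N_\ell},
\]
and $\theta_\ell$ acts on~$\E_\ell$ as the translation by $(1,\dots,1)$. Let $\widehat X_\ell$ be the intersection of those half-spaces of~$\widehat X$ whose counterparts in~$X$ contain~$X_\ell$. Its walls are $\ell\cup\ell^\perp$. A \emph{frame} is a set~$\sigma$ of pairwise orthogonal lines, possibly empty. For every frame, we obtain a product decomposition
\[
 \widehat X_\sigma:=\bigcap_{\ell\in\sigma}\widehat X_\ell=\prod_{\ell\in\sigma}\E_\ell\times\widehat Y_\sigma ,
\]
where $\widehat Y_\sigma$ is a CAT(0) cube complex and $\widehat Y_\emptyset=\widehat X$.

\begin{lemma}[structure of $\widehat X$]\label{lem:structure}
\hfill
\begin{enumerate}
\item A vertex adjacent to two walls of~$\ell$ at distance greater than~$b$ lies in~$\widehat X_\ell$.
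\item There are closed round tubes $T_\ell\subset\E_\ell$ around axes of~$\delta_\ell$, chosen $\Gamma$-equivariantly, such that every cube that meets a cube not contained in~$\widehat X_\ell$ projects into the interior of~$T_\ell$.
\item If a point of~$\widehat X_\ell$ does not project into the interior of~$T_{\ell'}$, then $\ell'=\ell$ or $\ell'\perp\ell$.
\item The complex $\widehat X$ is finite-dimensional. Up to~$\Gamma$ and integral translations of the factors~$\E_\ell$ in the regions~$\widehat X_\sigma$, it has only finitely many maximal cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a vertex that is separated from~$\widehat X_\ell$ by a wall~$F$. If $H\in\ell$ is not transverse to~$F$, then $x$ and~$F$ lie on the same side of~$H$, and $H$ is not adjacent to~$x$. By Lemma~\ref{lem:overlap}(3), the remaining walls of~$\ell$ have pairwise distance at most~$b$. This proves~(1). It also shows that $\pr_\ell(x)$ is uniformly close to $\pr_\ell(X)$, which is $\delta_\ell$-cocompact. So (2) follows once we know the dimension bound in~(4).

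\emph{Ad 4.} Consider a family of pairwise transverse walls. Let $\sigma$ be the set of lines that contain two members at distance greater than~$b$. By Lemma~\ref{lem:overlap}, all members lie in $\ell\cup\ell^\perp$ for each $\ell\in\sigma$, and $\sigma$ is a frame. Each $\ell\in\sigma$ contains at most $N_\ell$ members. The other members have pairwise distance at most~$b$ and cross each~$X_\ell$ with $\ell\in\sigma$. By~(F2), these members and these~$X_\ell$ all meet a ball of uniform radius. Up to~$\Gamma$, there are thus only finitely many possibilities for $\sigma$ and the other members. If the family belongs to a maximal cube, then this cube lies in~$\widehat X_\sigma$ by~(1), and its $\widehat Y_\sigma$-factor is determined by the other members.

\emph{Ad 3.} Let $y\in\widehat X_\ell$ be a vertex of the smallest cube that contains the point. By~(2), all edges at~$y$ lie in~$\widehat X_{\ell'}$. Among them are edges dual to $H$ and~$\theta_\ell H$ for some $H\in\ell$. Now apply Lemma~\ref{lem:overlap}(4).
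\end{proof}

Let $\widetilde Y_\sigma\subset\widehat Y_\sigma$ be the set of points that project into~$T_\ell$ for all lines~$\ell$ orthogonal to all members of~$\sigma$. By Lemma~\ref{lem:structure}, we have a decomposition
\begin{equation}\label{eq:strata}
 \widehat X=\bigsqcup_{\sigma}\ \prod_{\ell\in\sigma}(\E_\ell\setminus T_\ell)\times\widetilde Y_\sigma
\end{equation}
and inclusions $T_\ell\times\widetilde Y_\sigma\subset\widetilde Y_{\sigma\setminus\ell}$ for $\ell\in\sigma$. Moving all coordinates straight towards their tubes deformation retracts $\widehat Y_\sigma$ onto~$\widetilde Y_\sigma$. So each $\widetilde Y_\sigma$ is contractible.

\subsection{The filling}

By~(F4), every sufficiently small split subgroup~$K$ satisfies
\[
 K\cap\langle\delta_\ell\rangle=\langle\gamma_\ell\rangle,\qquad\gamma_\ell=\theta_\ell^{L_\ell},
\]
where $L_\ell\geq8$ is so large that a neighbourhood of $T_\ell/\gamma_\ell$ embeds into the torus $\E_\ell/L_\ell\Z^{N_\ell}$. This torus is a product of $N_\ell$ cycles of length~$L_\ell$. It thus lies in the product~$\Pi_\ell$ of $N_\ell$ regular Euclidean $L_\ell$-gons with unit sides.

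Let $\Gamma_\sigma\subset\Gamma'$ consist of the elements that preserve each wall of each $\ell\in\sigma$. The stabiliser of~$\sigma$ in~$\Gamma'$ is
\begin{equation}\label{eq:stab}
 \prod_{\ell\in\sigma}\langle\gamma_\ell\rangle\times\Gamma_\sigma .
\end{equation}
Indeed, the lines of~$\sigma$ have different labels, and so are not permuted. Since $K$ is split, the $\langle\delta_\ell\rangle$-component of an element of the stabiliser lies in~$K$, hence in~$\langle\gamma_\ell\rangle$. We put $Y_\sigma:=\Gamma_\sigma\backslash\widetilde Y_\sigma$. This is a classifying space for~$\Gamma_\sigma$; in particular, $Y_\emptyset\simeq M'$.

\begin{defn}[the filling]
The space~$Q$ is obtained from the pieces $\prod_{\ell\in\sigma}\Pi_\ell\times Y_\sigma$, one for each $\Gamma'$-orbit of frames. The part of a piece whose $\ell$-coordinate lies in $T_\ell/\gamma_\ell$ is glued to the piece of $\sigma\setminus\ell$ by means of $T_\ell\times\widetilde Y_\sigma\subset\widetilde Y_{\sigma\setminus\ell}$. We let $f\colon M'\simeq Y_\emptyset\subset Q$.
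\end{defn}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
\emph{Ad 1.} Let us first use the tori in place of the~$\Pi_\ell$. By~\eqref{eq:strata}, we then obtain a cube complex that is locally isomorphic to~$\widehat X$. It is finite by Lemma~\ref{lem:structure}(4). The space~$Q$ arises from it by adding products of polygons and cubes.

Consider a vertex of~$Q$, and lift it to a vertex $x\in\widehat X$ with the same cubical link. The vertices of the link in~$Q$ are the walls adjacent to~$x$. Transverse walls are joined by an edge of length~$\pi/2$. In addition, by Lemma~\ref{lem:structure}(1), each pair $\{H,\theta_\ell H\}$ of walls of~$\ell$ adjacent to~$x$ is joined by a \emph{long} edge of length $\pi-2\pi/L_\ell$. A long edge determines its line, and so the link is simplicial.

Take a set of pairwise joined vertices of the link. If two of its long edges share a vertex, then the matrix of cosines of the edge lengths is not positive definite, because $\cos(2\pi/L_\ell)\geq1/\sqrt2$. Otherwise, each further vertex is transverse to both ends of each long edge. By Lemma~\ref{lem:overlap}(3) and~(4), the lines of the long edges then form a frame~$\sigma$, and all corresponding edges at~$x$ lie in~$\widehat X_\sigma$. So the set spans a simplex.

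The link is therefore a metric flag complex with all edge lengths at least~$\pi/2$. By Moussong's lemma~\cite[Appendix~I.7]{Davis}, it is CAT(1). Hence, $Q$ is locally CAT(0).

\emph{Ad 2.} Each $\gamma_\ell$ dies in~$\Pi_\ell$. The given element has a power that is a product of powers of elements~$\gamma_\ell$. By~(1), the group $\pi_1(Q)$ is torsion-free.

\emph{Ad 3.} The pair $(\Pi_\ell,T_\ell/\gamma_\ell)$ is homotopy equivalent to $(D^2,S^1)$. Filtering~$Q$ by~$|\sigma|$, we obtain the relative homology groups
\begin{equation}\label{eq:filtration}
 \bigoplus_\sigma H_{*-2|\sigma|}(Y_\sigma;\Z),
\end{equation}
where $\sigma$ runs over the orbits of frames of a given size. For $\sigma\neq\emptyset$, the group~\eqref{eq:stab} has infinite index in~$\Gamma$ by assumption. By Strebel's theorem~\cite{Strebel}, its cohomological dimension is at most $n-1$. So $\cd\Gamma_\sigma\leq n-1-|\sigma|$. Since $|\sigma|\leq r$, the groups~\eqref{eq:filtration} vanish above degree $n-1+r$. This also holds for $\sigma=\emptyset$, because $r\geq1$.

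\emph{Ad 4.} This is a chain-level version of the usual unwinding of circles (compare~\cite{FFL,LMS}). We use the shuffle product of singular chains, which is associative and graded commutative. Let $S_\ell\subset T_\ell/\gamma_\ell$ be the core circle, let $s_\ell$ be a singular $1$-simplex running once around it, and let $d_\ell$ be a $2$-chain in~$\Pi_\ell$ with $\partial d_\ell=s_\ell$. We write $d_\sigma$ for the product of the~$d_\ell$ with $\ell\in\sigma$. By~\eqref{eq:filtration}, the chains $\sum_\sigma d_\sigma\times c_\sigma$ with $c_\sigma\in C_*(Y_\sigma;\Z)$ form a complex that computes $H_*(Q;\Z)$. Thus, there are integral chains~$c_\sigma$, for $\sigma\neq\emptyset$, such that
\[
 z:=\sum_\ell s_\ell\times c_{\{\ell\}}
\]
is a cycle that represents $k\cdot[M']$ in~$Y_\emptyset$, and such that
\begin{equation}\label{eq:cycle}
 \partial c_\sigma+\sum_{\ell}s_\ell\times c_{\sigma\cup\ell}=0\qquad\text{in $Y_\sigma$, for all $\sigma\neq\emptyset$.}
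\end{equation}
Here $\ell$ runs over the $\Gamma_\sigma$-orbits of lines orthogonal to~$\sigma$.

Let $i\in\N_{\geq1}$. By~(F4), there is a split subgroup $K_i\subset K$ such that each $K_i\cap\langle\gamma_\ell\rangle$ has index $m_\ell\geq i$ in~$\langle\gamma_\ell\rangle$. Let $d$ be the index of $\Gamma\cap K_i$ in~$\Gamma'$. The splitting~\eqref{eq:stab} also holds for $\Gamma\cap K_i$. So $\prod_{\ell\in\sigma}S_\ell\times Y_\sigma$ lifts to a union of products of $m_\ell$-fold circles with coverings of~$Y_\sigma$. These coverings have total degree $d/\prod_{\ell\in\sigma}m_\ell$. The full lifts $\bar z$, $\bar s_\ell$, $\bar c_\sigma$, now indexed by orbits of $\Gamma\cap K_i$, satisfy the same equations.

On each lifted circle, we can write $\bar s_\ell=s'_\ell+\partial e_\ell$ with $|s'_\ell|_1=1$ and $|e_\ell|_1\leq m_\ell$. Let $e_\sigma$ be the product of the~$e_\ell$ with $\ell\in\sigma$. Then~\eqref{eq:cycle} gives
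\[
 \bar z-\partial\sum_{\sigma\neq\emptyset}e_\sigma\times\bar c_\sigma
 =\sum_{\sigma\neq\emptyset}\ \sum_{\ell\in\sigma}s'_\ell\times e_{\sigma\setminus\ell}\times\bar c_\sigma
\]
in the $d$-sheeted covering of~$Y_\emptyset$. In each summand on the right, one factor~$m_\ell$ is saved. So the right-hand side has norm at most $\mathrm{const}\cdot d/i$, with a constant that depends only on $n$ and the chains~$c_\sigma$. Letting $i\to\infty$ proves the claim.
\end{proof}

\section{The signature step}\label{sec:signature}

Let $\LL$ be the periodic $L$-theory spectrum of~$\C$ with complex conjugation. Its homotopy groups are $\Z$ in even degrees and zero in odd degrees. We use the decoration~$\langle-\infty\rangle$. Since $2$ is invertible, symmetric and quadratic $L$-theory agree. We need the following results.

\begin{itemize}
\item[(L1)] An oriented closed topological $n$-manifold~$W$ has a class in $H_n(W;\LL)$ that restricts to a generator of $H_n(W,W\setminus\{x\};\LL)\cong\Z$. Its image under the assembly map is the class of the symmetric Poincar\'e complex $C_*(\widetilde W;\C)$ in $L_n(\C[\pi_1(W)])$~\cite[Section~16]{Ranicki}.
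\item[(L2)] If $Q$ is a finite connected locally CAT(0) polyhedral complex, then the assembly map $H_n(Q;\LL)\to L_n(\C[\pi_1(Q)])$ is an isomorphism. This is the torsion-free case of the Farrell--Jones conjecture for CAT(0) groups~\cite{BL}.
\item[(L3)] The localisation of~$\LL$ at~$2$ is a product of Eilenberg--MacLane spectra, as it is a module over $MSO_{(2)}$~\cite{TW}.
\end{itemize}

\begin{prop}[integral vanishing from twisted acyclicity]\label{prop:signature}
Let $W$ be an oriented closed connected $n$-manifold and let $f\colon W\to Q$ be a map to a finite connected locally CAT(0) polyhedral complex with $H_q(Q;\Z)=0$ for all $q\geq n+r$. Let $\chi\colon\pi_1(W)\to S^1$ be a character, and let $V$ be the module $\C[\pi_1(Q)]$ on which $g\in\pi_1(W)$ acts by $\chi(g)\cdot f_*(g)$. If $H_*(W;V)=0$, then $f_*[W]\in H_n(Q;\Z)$ has finite odd order, and all prime factors of this order are at most~$r/2$.
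\end{prop}

\begin{proof}
We extend $\chi$ to the fundamental groupoid of~$W$. For a space~$Y$ over~$W$, multiplying each path~$\omega$ by~$\chi(\omega)$ is an automorphism of the complex groupoid algebra of~$Y$. It is natural in~$Y$, and it commutes with the involution because $\chi$ is unitary. By naturality of assembly~\cite{WW}, it induces an automorphism of $H_*(-;\LL)$ on pairs of spaces over~$W$ that is compatible with the assembly map.

Let $\xi\in H_n(W;\LL)$ be the image of the class from~(L1) under this automorphism. It still restricts to a local generator. The assembly of~$f_*\xi$ is represented by the complex $C_*(W;V)$. This complex is acyclic and homotopy equivalent to a finite free complex, hence contractible. So the assembly of~$f_*\xi$ is zero, and (L2) gives
\[
 f_*\xi=0\qquad\text{in $H_n(Q;\LL)$.}
\]

We now compare the Atiyah--Hirzebruch spectral sequences of $W$ and~$Q$, with $E^2_{a,b}=H_a(-;\pi_b\LL)$. The class~$\xi$ has filtration~$n$ and leading term $\pm[W]\in E^2_{n,0}$. Therefore, $f_*[W]$ lies in the subgroup $B\subset H_n(Q;\Z)$ of classes that are killed by the differentials
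\[
 d^s\colon E^s_{n+s,1-s}\to E^s_{n,0},\qquad s\geq2 .
\]
It suffices to show that the finitely generated group~$B$ vanishes after localisation at $p=2$ and at each odd prime $p>r/2$.

For $p=2$, all differentials vanish by~(L3). Let $p$ be odd. A $p$-local spectrum whose homotopy groups lie in $2p-3$ consecutive degrees is a product of Eilenberg--MacLane spectra, because the first stable operation of degree greater than~$1$ has degree $2p-2$. So $d^s=0$ for $s\leq2p-3$. For $s=2p-2$, the source vanishes by parity. For $s\geq2p-1$, we have $s\geq r$, and so the source vanishes by the assumption on~$Q$.
\end{proof}

For $r=6$, the argument leaves open the single $3$-local differential~$d^5$, which is given by the operation $\beta P^1$. This is the only source of the restriction in Theorem~\ref{thm:main}.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
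Passing to a finite covering changes neither $r$ nor the vanishing of~$\sv M$, and the conclusion for a finite covering implies the conclusion for~$M$. So we may assume Setup~\ref{setup}.

Suppose first that a finite index subgroup of~$\Gamma$ has $\Z$ as a direct factor. The corresponding covering has coverings of arbitrarily large degree that are homotopy equivalent to itself. Since the integral simplicial volume is a homotopy invariant, $\stisv M=0$.

Otherwise, let $\mathcal C$ be as in Proposition~\ref{prop:acyclic}. By~(F4), there is a normal subgroup $N\subset A$ of finite index such that every non-trivial power in~$N$ of an element of~$\mathcal C$ has infinite order in $H_1(N;\Z)$. Apply Proposition~\ref{prop:filling} with $K\subset N$, to obtain $\Gamma'$ and $f\colon M'\to Q$.

Let $j:=[\Gamma:\Gamma']$. The $\Gamma$-conjugates of the elements~$g^j$ with $g\in\mathcal C$ form finitely many conjugacy classes of~$\Gamma'$. All of them have infinite order in $H_1(\Gamma';\Z)$. So there is a character $\chi\colon\Gamma'\to S^1$ that is non-trivial on each of them.

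Let $V$ be the $\Gamma'$-module $\C[\pi_1(Q)]$ twisted by~$\chi$. By Proposition~\ref{prop:filling}(2), each of these conjugates acts on~$V$ by a scalar different from~$1$. Hence, $g^j-1$ is invertible on the induced $\Gamma$-module for each $g\in\mathcal C$, and so is its factor $g-1$. Proposition~\ref{prop:acyclic} and Shapiro's lemma give $H_*(M';V)=0$.

By Proposition~\ref{prop:filling}(1) and~(3), Proposition~\ref{prop:signature} applies. The order~$k$ of~$f_*[M']$ is thus finite and odd, and its prime factors are at most~$r/2$. Finally, Proposition~\ref{prop:filling}(4) gives $\stisv{k\cdot M'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of~\eqref{eq:sandwich}, we only need to prove~\eqref{eq:question}. If $r\leq5$, then there is no odd prime $p\leq r/2$, and Theorem~\ref{thm:general} gives $k=1$. If $\dim M\leq6$ and $r\geq6$, then $\Z^6$ has finite index in~$\pi_1(M)$~\cite{Strebel}. In this case, a finite covering of~$M$ is homotopy equivalent to a torus, and $\stisv M=0$.
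\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $k$ be as in Theorem~\ref{thm:general}. Lifting cycles shows that the normalised integral norm does not increase under further coverings. By cofinality, we obtain $\isv{k\cdot[M_i]}/d_i\to0$.

If $p$ does not divide~$k$, then the cap product with $k\cdot[M_i]$ maps onto $H_j(M_i;\F_p)$. Its image is represented by linear combinations of one $j$-face of each simplex of a given cycle. Hence, $\dim_{\F_p}H_j(M_i;\F_p)\leq\isv{k\cdot[M_i]}$, which proves the first part.

In the situation of the second part, we can take $k=1$ by Theorem~\ref{thm:main}. The statement on torsion then follows from the bounds of Frigerio, L\"oh, Pagliantini and Sauer~\cite[Theorems~1.6 and~2.6]{FLPS}.
\end{proof}

\end{document}
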